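\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sym}{\operatorname{Sym}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title[The Coxeter plane and the Lefschetz property]{The Coxeter plane and the strong Lefschetz property for coinvariant rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that any root of an irreducible finite reflection group is a Lefschetz element for the relative coinvariant ring of its stabilizer, by writing a twisted Lefschetz form as a sum of squares. Induction then yields a short proof, free of case analysis, of the strong Lefschetz property for the coinvariant ring of every finite real reflection group.
\end{abstract}
\maketitle

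\section{Introduction}
Let $W$ be a finite group generated by reflections of a Euclidean space $V$. Its \emph{coinvariant ring} $S_W$ is the quotient of $S=\Sym(V)$ by the ideal generated by the homogeneous $W$-invariants of positive degree. By a \emph{graded Artinian algebra} we mean a finite-dimensional commutative graded algebra $R=\bigoplus_{i=0}^rR^i$ with $R^0=\R$ and $R^r\neq0$. We call $l\in R^1$ a \emph{Lefschetz element} if $l^{r-2i}\colon R^i\to R^{r-i}$ is bijective whenever $0\le i\le r/2$. When there is such an element, $R$ has the \emph{strong Lefschetz property}.

Our purpose is to give a short proof of the main theorem of McDaniel \cite{McD}.

\begin{theorem}\label{thm:main}
The coinvariant ring of every finite real reflection group has the strong Lefschetz property.
\end{theorem}

We know of three earlier proofs. The first applies the hard Lefschetz theorem to flag varieties when $W$ is a Weyl group (see \cite{Sta}), and treats the other groups by calculation, with a computer in types $H_3$ and $H_4$ \cite{MNW,NW}. The second is McDaniel's. He regards $S_W$ as a free module over the relative coinvariant ring of a parabolic subgroup, and checks the Lefschetz property of that ring one type at a time, using Schubert calculus and tables of weighted paths in the Bruhat order. The third is due to Elias and Williamson \cite{EW}. It is uniform and gives much more, but it obtains the theorem from the Hodge theory of Soergel bimodules, established in one induction with Soergel's conjecture.

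We keep McDaniel's inductive scheme and replace his case analysis by a single positivity argument. The subgroup we use is the stabilizer of a root.

\begin{theorem}\label{thm:root}
Suppose that $W$ acts irreducibly on $V$ and $\dim V\ge2$. Let $\theta$ be any root and $W'$ its stabilizer. Then $\theta$ is a Lefschetz element for the relative coinvariant ring $S_W^{W'}$.
\end{theorem}

The idea is as follows. The top degree of $S_W$ is detected by a sum over any regular $W$-orbit in $V\otimes\C$, and we are free to choose the orbit. We take that of an isotropic vector in the Coxeter plane. The mirror symmetries of this plane act on the vector as complex conjugation, up to a scalar. As a result the Lefschetz form, twisted by $-s_\theta$, becomes a sum of terms $|p(y)|^2$ with positive weights. For the groups $E_8$ and $H_4$ McDaniel uses the same subgroups, and finds by calculation that the form is positive definite. Our argument explains that observation.

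The proof uses no classification, Schubert calculus, Soergel bimodules or algebraic geometry. It relies on the textbook facts about reflection groups listed in Section 3.1, the Perron--Frobenius theorem, and the finite-dimensional representations of $\mathfrak{sl}_2$.

Section 2 reproves the known result on free extensions that drives the induction. Section 3 collects what we need about reflection groups, including the Coxeter plane. The new argument is in Section 4, where Theorem \ref{thm:root} is proved. Theorem \ref{thm:main} is deduced in Section 5, and Section 6 contains some further comments.

\section{Lefschetz Elements in Free Extensions}
Both results of this section are known. The lemma and its $\mathfrak{sl}_2$ proof go back to Stanley \cite{Sta} and Watanabe \cite{Wat}. The proposition is due to Harima and Watanabe \cite{HW}, and it is also Theorem 2 of \cite{McD}, whose rescaling argument we give in condensed form.

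\begin{lemma}\label{lem:tensor}
If $\lambda$ and $\tau$ are Lefschetz elements for graded Artinian algebras $B$ and $F$, then $\lambda\otimes1+1\otimes\tau$ is a Lefschetz element for $B\otimes_\R F$.
\end{lemma}
\begin{proof}
An element $l\in R^1$ is a Lefschetz element if and only if there is a representation of $\mathfrak{sl}_2$ on $R$ in which $e$ acts as $l$ and $h$ acts on $R^i$ as $2i-r$. Indeed, in any finite-dimensional representation $e^k$ maps the weight space of weight $-k$ bijectively onto that of weight $k$. Conversely, if $l$ is a Lefschetz element, then $R^i=P^i\oplus lR^{i-1}$ for $i\le r/2$, where $P^i=R^i\cap\ker l^{r-2i+1}$. So $R$ has a basis made of strings $p,lp,\dots,l^{r-2i}p$ with $p\in P^i$, and each string carries an irreducible representation of the required kind. The lemma follows by taking the tensor product of the representations on $B$ and $F$.
\end{proof}

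\begin{proposition}\label{prop:ext}
Let $E$ be a graded Artinian algebra which is a free module over a graded subalgebra $B$. Put $F=E/B^+E$, where $B^+=\bigoplus_{i>0}B^i$. If $B$ and $F$ have the strong Lefschetz property, so does $E$.
\end{proposition}
\begin{proof}
Choose Lefschetz elements $\lambda\in B^1$ and $\tau\in F^1$, and lift $\tau$ to $x\in E^1$. Lifting a homogeneous basis of $F$ identifies $E$ with $B\otimes_\R F$ as a graded $B$-module. Multiplication by $x$ is $B$-linear and induces $\tau$ on $F$. It therefore has the form $1\otimes\tau+\sum_{j\ge1}X_j$, where $X_j$ has total degree one and maps each $B^k\otimes F$ into $B^{k+j}\otimes F$. For $\varepsilon\neq0$ let $g_\varepsilon$ act on $B^k\otimes F$ as the scalar $\varepsilon^k$. Then
\[
g_\varepsilon\circ(\varepsilon^{-1}\lambda+x)\circ g_\varepsilon^{-1}
=\lambda\otimes1+1\otimes\tau+\sum_{j\ge1}\varepsilon^jX_j .
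\]
At $\varepsilon=0$ the powers of the right side give the required bijections, by Lemma \ref{lem:tensor}. By continuity they do so for small $\varepsilon\ne0$, and then $\varepsilon^{-1}\lambda+x$ is a Lefschetz element for $E$.
\end{proof}

\section{Reflection Groups and Their Coinvariants}

\subsection{Standard facts}
The inner product identifies $S$ with the ring of real polynomial functions on $V$. We also evaluate these functions on $V_\C=V\otimes\C$. Thus $\alpha(x)=\langle\alpha,x\rangle$ for $\alpha\in V$, with the inner product extended bilinearly. A \emph{root} is a unit vector $\alpha$ whose reflection $s_\alpha$ lies in $W$. Let $N$ be the number of reflections in $W$, let $D\in S^N$ be the product of the positive roots, and write $S_W=S/I$ with $I=(S^W)^+S$. We use the following facts from \cite{Hum}.

\begin{itemize}
\item[(F1)] The simple roots are linearly independent, and every root is a combination of them with all coefficients $\ge0$ or all $\le0$. Two distinct simple roots are orthogonal or have inner product at most $-\frac12$. The stabilizer of a vector of $V$ is generated by the reflections it contains (Chapter 1).
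\item[(F2)] The ring $S$ is a free $S^W$-module with a homogeneous basis of $|W|$ elements. The Hilbert polynomial of $S_W$ is $\prod_j(1+q+\dots+q^{d_j-1})$, where the $d_j$ are the degrees of $W$. It is palindromic of degree $N$ (\S\S3.5--3.9).
\item[(F3)] The polynomial $D$ satisfies $D(wx)=\det(w)D(x)$ for $w\in W$, and it divides every polynomial with this property (\S3.13).
\end{itemize}

\subsection{Coinvariants and regular orbits}
The next lemma is classical. Its first part is an algebraic form of the localization formula for flag varieties.

\begin{lemma}\label{lem:orbit}
Let $\mu\in V_\C$ satisfy $D(\mu)\neq0$.
\begin{enumerate}
\item If $f\in I$ is homogeneous of degree $N$, then $\sum_{w\in W}f(w\mu)/D(w\mu)=0$.
\item If $p\in S$ is homogeneous and vanishes on $W\mu$, then $p\in I$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We may assume that $f=hg$ with $h\in S^W$ and $\deg g<N$. By (F3) the polynomial $\sum_w\det(w)g(wx)$ is divisible by $D$, so it is zero. The sum in question is its value at $\mu$ multiplied by $h(\mu)/D(\mu)$.

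(2) Some real linear combination of the real and imaginary parts of $\mu$ is orthogonal to no root. By (F1) its stabilizer is trivial, so $W\mu$ has $|W|$ points. Let $b_1,\dots,b_{|W|}$ be a homogeneous basis of $S$ over $S^W$. Every complex function on $W\mu$ is the restriction of a complex polynomial, and invariants are constant on $W\mu$. Hence the restrictions of the $b_j$ span the functions on $W\mu$, and so are linearly independent. Write $p=\sum h_jb_j$ with $h_j\in S^W$ homogeneous. Then $h_j(\mu)=0$ for all $j$, so no $h_j$ is a nonzero constant. Thus $p\in I$.
\end{proof}

\subsection{Relative coinvariants}
Let $W'$ be the stabilizer of a vector $\theta\in V$. By (F1) it is a reflection group, whose roots are the roots of $W$ orthogonal to $\theta$. Let $N'$ be the number of its reflections. The \emph{relative coinvariant ring} is
\[
S_W^{W'}=S^{W'}/(S^W)^+S^{W'}.
\]

\begin{lemma}\label{lem:free}
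The ring $B=S_W^{W'}$ embeds in $S_W$, which is a free $B$-module with $S_W/B^+S_W=S_{W'}$. The Hilbert polynomial of $B$ is palindromic of degree $N-N'$.
\end{lemma}
\begin{proof}
We have $S_W=S\otimes_{S^{W'}}B$, and $S$ is a free $S^{W'}$-module by (F2). So $S_W$ is a nonzero free $B$-module, which forces $B\to S_W$ to be injective, and $S_W/B^+S_W=S/(S^{W'})^+S$. The Hilbert polynomial of $B$ is therefore that of $S_W$ divided by that of $S_{W'}$. Now apply (F2).
\end{proof}

\subsection{The Coxeter plane}
The following is a restatement of Steinberg's description of the Coxeter plane \cite{Ste}; see also \cite[\S\S3.17--3.18]{Hum}. We include the proof.

\begin{lemma}\label{lem:plane}
Suppose that $W$ acts irreducibly on $V$ and $\dim V\geq2$. There is a vector $\mu\in V_\C$ with $D(\mu)\ne0$ such that for every root $\beta$ some involution $t\in W$ has these two properties:
\begin{enumerate}
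\item[(a)] $t\beta=-\beta$, and every root $\alpha\neq\pm\beta$ with $t\alpha=-\alpha$ is orthogonal to $\beta$;
\item[(b)] $t\mu\in\C\bar\mu$.
\end{enumerate}
\end{lemma}
\begin{proof}
Join two simple roots by an edge if they are not orthogonal. This graph is connected, by irreducibility. It has no cycle, since by (F1) the sum of the roots in a cycle would have square length at most $0$. So the simple roots split into two nonempty sets $\Delta_1,\Delta_2$, each consisting of mutually orthogonal roots. Let $t_k$ be the product of the reflections $s_\gamma$ with $\gamma\in\Delta_k$. This is an involution whose $(-1)$-eigenspace is the span of $\Delta_k$. The only roots in that span are those of $\pm\Delta_k$: if a root had two nonzero coefficients, a reflection $s_\gamma$ would change the sign of just one of them, contrary to (F1).

The Gram matrix of the simple roots is $1-K$, where $K$ is nonnegative and irreducible. By the Perron--Frobenius theorem $K$ has an eigenvector $(c_\gamma)$ with positive entries and eigenvalue $\kappa>0$. We have $\kappa<1$ because $1-K$ is positive definite. Put $a_k=\sum_{\gamma\in\Delta_k}c_\gamma\gamma$, and let $\Pi$ be the plane spanned by $a_1$ and $a_2$. Throughout, $\{k,m\}=\{1,2\}$. For $\gamma\in\Delta_k$ we have
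\[
\gamma(a_k)=c_\gamma,\qquad \gamma(a_m)=-\kappa c_\gamma .
\]
Hence the vector $v_k=\kappa a_k+a_m$ satisfies
\begin{equation}\label{eq:walls}
\gamma(v_k)=0\quad(\gamma\in\Delta_k),\qquad
\gamma(v_k)=(1-\kappa^2)c_\gamma>0\quad(\gamma\in\Delta_m).
\end{equation}
In particular $t_k$ fixes $v_k$ and negates $a_k$, so it acts on $\Pi$ as the reflection in the line $\R v_k$. Let $\Sigma\subset\Pi$ be the sector $\R_{\ge0}v_1+\R_{\ge0}v_2$. By \eqref{eq:walls} and (F1), no root vanishes at an interior point of $\Sigma$, and the roots vanishing at $v_k$ are those of $\pm\Delta_k$.

Choose an orthonormal basis $u_1,u_2$ of $\Pi$ and set $\mu=u_1+\sqrt{-1}\,u_2$. No root vanishes on all of $\Pi$, so $D(\mu)\ne0$. Every reflection of $\Pi$ sends $\mu$ to a scalar multiple of $\bar\mu$.

Given a root $\beta$, pick $0\neq v\in\Pi$ with $\beta(v)=0$. Repeated reflection of $\Sigma$ in its sides covers $\Pi$, so $gv\in\Sigma$ for some $g\in\langle t_1,t_2\rangle$. The root $g\beta$ vanishes at $gv$. Hence $gv$ is a multiple of some $v_k$, and $g\beta\in\pm\Delta_k$. The involution $t=g^{-1}t_kg$ satisfies (a), since the roots it negates are those of $\pm g^{-1}\Delta_k$. It satisfies (b), since it acts on $\Pi$ as a reflection.
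\end{proof}

\section{The Lefschetz Property of a Root}
Let $W$, $\theta$ and $W'$ be as in Theorem \ref{thm:root}, and let $\mu$ be the vector of Lemma \ref{lem:plane}. Put
\[
\sigma=-s_\theta,\qquad \Psi=\{\text{roots }\alpha\mid\langle\alpha,\theta\rangle>0\},\qquad D_\theta=\prod_{\alpha\in\Psi}\alpha .
\]
Then $D=D'D_\theta$, where $D'$ is up to sign the product of the positive roots of $W'$. The degree of $D_\theta$ is $r=N-N'$. The whole proof turns on the following observation.

\begin{lemma}\label{lem:key}
Let $x\in W\mu$ and $y=x/\theta(x)$. Then $p(\sigma y)=\overline{p(y)}$ for every $p\in S^{W'}$, and $D_\theta(y)$ is a positive real number.
\end{lemma}
\begin{proof}
No root vanishes at $x$, so $y$ is defined and no root vanishes at $y$. Write $x=w\mu$. Apply Lemma \ref{lem:plane} to the root $w^{-1}\theta$ and conjugate by $w$. This gives an involution $t\in W$ which has property (a) for $\beta=\theta$ and satisfies $ty\in\C\bar y$. Since $-t$ fixes $\theta$, we have $\theta(-ty)=\theta(y)=1=\theta(\bar y)$. Therefore
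\[
-ty=\bar y .
\]

The element $ts_\theta$ fixes $\theta$, so it lies in $W'$, and it carries $\sigma y$ to $-ty=\bar y$. As $p$ is real and $W'$-invariant, $p(\sigma y)=p(\bar y)=\overline{p(y)}$.

The involution $-t$ permutes $\Psi$, and by (a) its only fixed point in $\Psi$ is $\theta$. So the other roots of $\Psi$ fall into pairs $\{\alpha,-t\alpha\}$, and $(-t\alpha)(y)=\alpha(-ty)=\overline{\alpha(y)}$. Each pair contributes $|\alpha(y)|^2>0$ to the product $D_\theta(y)$, and $\theta$ contributes $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:root}]
By Lemma \ref{lem:free}, the ring $B=S_W^{W'}$ has top degree $r$ and $\dim B^i=\dim B^{r-i}$. So it is enough to show that $\theta^{r-2i}$ is injective on $B^i$ for $i\le r/2$. Let $p\in S^{W'}$ be homogeneous of degree $i\le r/2$, and consider
\[
f(x)=\theta(x)^{r-2i}\,p(x)\,p(\sigma x)\,D'(x),
\]
which is homogeneous of degree $N$. The rational function $f/D$ is homogeneous of degree zero, so it has the same value at $w\mu$ as at $y_w=w\mu/\theta(w\mu)$. Since $\theta(y_w)=1$, Lemma \ref{lem:key} gives
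\begin{equation}\label{eq:squares}
\sum_{w\in W}\frac{f(w\mu)}{D(w\mu)}=\sum_{w\in W}\frac{|p(y_w)|^2}{D_\theta(y_w)},
\qquad\text{with every } D_\theta(y_w)>0 .
\end{equation}

Suppose that $\theta^{r-2i}p$ is zero in $B$. Then $f\in I$, and the left side of \eqref{eq:squares} vanishes by Lemma \ref{lem:orbit}(1). Hence $p(y_w)=0$ for all $w$. Being homogeneous, $p$ vanishes on $W\mu$, so $p\in I$ by Lemma \ref{lem:orbit}(2). Since $B$ embeds in $S_W$, the class of $p$ in $B$ is zero.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
We use induction on $\dim V$. If $\dim V\le1$, then $S_W$ is $\R$ or $\R[X]/(X^2)$, and the claim is clear. Let $\dim V\ge2$.

Suppose that $V$ is the orthogonal sum of nonzero $W$-stable subspaces $V_1$ and $V_2$. Every root lies in one of them, so $W=W_1\times W_2$ with $W_k$ a reflection group on $V_k$, and $S_W=S_{W_1}\otimes_\R S_{W_2}$. The induction hypothesis and Lemma \ref{lem:tensor} apply.

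Otherwise $W$ acts irreducibly. Choose a root $\theta$, with stabilizer $W'$. By Lemma \ref{lem:free}, $S_W$ is free over $B=S_W^{W'}$, and $S_W/B^+S_W=S_{W'}$. The ring $B$ has the strong Lefschetz property by Theorem \ref{thm:root}. Since $\theta$ is $W'$-invariant, $S_{W'}$ is the coinvariant ring of $W'$ acting on $\theta^\perp$, so it has the property by induction. Proposition \ref{prop:ext} completes the proof. \qed

\section{Concluding Remarks}
Formula \eqref{eq:squares} also gives the Hodge--Riemann relations for $B=S_W^{W'}$, which McDaniel obtained for $E_8/E_7$ and $H_4/H_3$. By Lemma \ref{lem:orbit}(1), the formula $\int g=\sum_wg(w\mu)/D_\theta(w\mu)$ defines a linear functional on $B^r$. The map $\sigma$ normalizes $W$ and $W'$, so it acts on $B$, and we have shown that $\int\theta^{r-2i}p\,\sigma(p)>0$ for $0\ne p\in B^i$ and $i\le r/2$. Now $\sigma$ fixes $\theta$ and is $-1$ on $\theta^\perp$, so it acts as $(-1)^i$ on $B^i/\theta B^{i-1}$. The primitive space $P^i=B^i\cap\ker\theta^{r-2i+1}$ is a $\sigma$-stable complement to $\theta B^{i-1}$, so $\sigma$ acts on it by the same sign. Hence $(-1)^i\int\theta^{r-2i}p^2>0$ for $0\neq p\in P^i$.

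The Lefschetz element of $S_W$ produced by the induction is a linear combination of mutually orthogonal roots. The theorem of Elias and Williamson \cite{EW} is stronger than Theorem \ref{thm:main} in this respect: it shows that every vector orthogonal to no root is a Lefschetz element. Our argument does not give that refinement.

\end{document}
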